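\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\numberwithin{equation}{section}
\def\C{\mathcal C}\def\D{\mathcal D}\def\U{\mathcal U}\def\Z{\mathcal Z}
\def\Bl{\mathrm{Bl}}\def\Cor{\mathrm{Cor}}\def\Hom{\mathrm{Hom}}
\def\id{\mathrm{id}}\def\Zip{\mathsf Z}\def\e{\mathbf e}\def\eps{\varepsilon}

\begin{document}

\begin{center}
{\bf\Large Grothendieck-Verdier categories, full conformal field\\[5pt]
theories and the triplet models $\mathcal W_{p,q}$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
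\end{center}

\vskip 2em
\noindent{\sc Abstract}\\[3pt]
We construct correlators of full conformal field theories whose chiral data form a
Grothendieck-Verdier category that need not be rigid. Every symmetric Frobenius algebra
yields a solution of the open-closed sewing constraints at all genera, on world sheets
that have a free boundary or an outgoing bulk field. For the triplet algebras
$\mathcal W_{p,q}$, including the one with $c=0$, the dualizing object is idempotent
and can take over the role of the Frobenius algebra. We prove that the resulting bulk
two-point function is non-degenerate. It follows that the bulk space proposed by
Gaberdiel, Runkel and Wood carries consistent correlators at all genera, closed
surfaces included, and that every fixed point of the relative Serre functor is a
boundary condition of this theory.

\tableofcontents

\section{Introduction}

A full conformal field theory selects one conformal block, the correlator, for each
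world sheet. Correlators must be invariant under mapping class groups and compatible
with sewing. For rational chiral data these constraints are solved with the help of
Frobenius algebras \cite{FRS,FFRS1}. Solutions are also known for modular categories
that are rigid but not semisimple \cite{FS,Wo2}. By a recent theorem of McRae
\cite{McR}, the modules over any simple self-contragredient $\mathbb N$-graded
$C_2$-cofinite vertex operator algebra form such a category.

The logarithmic extensions $\mathcal W_{p,q}$ of the Virasoro minimal models
\cite{FGST} lie outside this class. The best known of them is $\mathcal W_{2,3}$, which
has the central charge $c=0$ of percolation. Their vacuum module is reducible, their
tensor product is not exact, and rigidity is replaced by Grothendieck-Verdier (GV)
duality. Fuchs, Schaumann, Schweigert and Wood \cite{FSSW} developed module categories,
Frobenius algebras and relative Serre functors in the GV setting, with the construction
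of conformal field theories as an intended application. For $\mathcal W_{2,3}$,
Gaberdiel, Runkel and Wood proposed boundary conditions \cite{GRW1} and a space of bulk
fields with modular invariant character \cite{GRW2}, and they equipped this space with
a commutative associative product \cite{RGW}. Woike \cite{Wo1} obtained purely open
correlators from symmetric Frobenius algebras in pivotal GV-categories. To our
knowledge it has remained open whether the proposed bulk theory satisfies the sewing
constraints at higher genus, and how to sew bulk fields at all when rigidity fails.

\medskip

We answer both questions. The first result applies to any open-closed modular functor
(Definition \ref{def:mf}), in particular to the conformal blocks of a $C_2$-cofinite
vertex operator algebra, simple or not.

\begin{ThmA}
Let $A$ be a symmetric Frobenius algebra in the GV-category underlying an open-closed
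modular functor. There is a consistent system of correlators with boundary fields $A$
and bulk fields the full centre of $A$. It is defined on all world sheets each of whose
components has a free boundary or an outgoing bulk field.
\end{ThmA}

The condition on the world sheets reflects the fact that the bulk two-point function
can be degenerate. Our main result removes it for the triplet models.

\begin{ThmB}
Let $p,q\ge2$ be coprime, let $\C$ be the category of $\mathcal W_{p,q}$-modules, and
let
\[ H=\int^{M\in\C}M\boxtimes M' . \]
There are an isomorphism $H\cong H'$ and a consistent system of correlators with bulk
fields $H$, defined on all world sheets none of whose components is a sphere with at
most one bulk insertion and no free boundary. Its boundary conditions are the fixed
points of the relative Serre functor of $\C$, and the boundary fields between $M_1$ and
$M_2$ are $M_1\otimes M_2'$. The torus partition function is
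\begin{equation}\label{eq:Z}
Z=\sum_{m\in\mathbb Z/2pq}|\theta_m/\eta|^2+\sum_{L}|\chi_L|^2 ,
\end{equation}
where $L$ runs over the simple modules of the $(p,q)$ minimal model.
\end{ThmB}

For $(p,q)=(2,3)$ the object $H$ is the bulk space of \cite{GRW2,RGW}. The exclusion of
the sphere with one insertion cannot be avoided, since $H$ contains no identity field
(Remark \ref{rem:unit}).

Both theorems follow from one construction, given in Section \ref{sec:cor}. An incoming
bulk field is pushed to the boundary, and an outgoing one is detected on a small hole.
The construction needs less than a Frobenius algebra: the boundary two-point function
may be degenerate. For $\mathcal W_{p,q}$ this allows us to use the vacuum module as an
auxiliary boundary condition, although it is not self-contragredient. The bulk two-point
function is then the modular transform of the vacuum character. In Section
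\ref{sec:trip} we prove that it is non-degenerate. Away from the minimal model this
follows from rigidity of a quotient category. On the minimal model it follows from the
terms quadratic in $\tau$ in the transformed character.

The idea of recovering the closed sector from the open one is due to \cite{FFRS2} for
rational theories and to Costello \cite{Co} for topological ones, where a restriction
on world sheets of the kind in Theorem A also occurs; see also \cite{BSZ}. The full
centre is taken from \cite{Da,RGW}. Modular functors beyond rigidity are studied in
\cite{MW}. We rely on three groups of quoted results: the theorems of Gui and Zhang on
conformal blocks (Example \ref{ex:voa} and Section \ref{sec:nondeg}), McRae's rigidity
theorem, and the known characters and composition factors of $\mathcal W_{p,q}$-modules
(Section \ref{sec:facts}).

\section{Preliminaries}

All categories are $\mathbb C$-linear, abelian and finite.

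\subsection{GV-categories}

A GV-category is a monoidal category $(\C,\otimes,1)$ with an object $K$ and an
anti-equivalence $G$ such that $\Hom(X\otimes Y,K)\cong\Hom(X,GY)$ naturally
\cite{BD}. Its tensor product is right exact. A pivotal structure identifies $G^2$ with
the identity and makes the spaces $\Hom(X_1\otimes\dots\otimes X_n,K)$ cyclically
symmetric.

We use the following notions from \cite[Sects.\,4\,\&\,5]{FSSW}. A \emph{symmetric
Frobenius algebra} is an algebra $(A,\mu)$ with a morphism $\lambda\colon A\to K$ such
that $\lambda\circ\mu$ is non-degenerate and cyclically invariant. The relative Serre
functor of a pivotal GV-category is defined on the objects that have a rigid dual, and
it maps $M$ to $M\otimes K$. A \emph{Serre fixed point} is thus an object with a rigid
dual and with $M\otimes K\cong M$.

\subsection{World sheets and conformal blocks}

A \emph{world sheet} is a compact oriented surface $\Sigma$ with finitely many disjoint
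parametrized intervals and circles in $\partial\Sigma$. We refer to these simply as
\emph{intervals} and \emph{circles}; they carry the boundary and bulk fields. The rest
of $\partial\Sigma$ is the \emph{free boundary}. By a \emph{disc} we mean a disc that
has no circle, while the disc bounded by a circle is the \emph{cap}. The \emph{zipper}
$\Zip$ is the annulus with a circle on one side and one interval on the other. We write
$\Zip_2$ for the analogous annulus with two intervals.

\begin{Definition}\label{def:mf}
An \emph{open-closed modular functor} consists of a pivotal GV-category $\C$, a category
$\D$ with an involutive anti-equivalence $G$, and finite-dimensional spaces
$\Bl(\Sigma;\dots)$ for all world sheets with intervals labeled in $\C$ and circles
labeled in $\D$. These spaces are contravariant and left exact in each label, and come
with the following structure.
\begin{enumerate}
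\item[(M1)] Isotopy classes of diffeomorphisms act, and disjoint unions are mapped to
tensor products.
\item[(M2)] If $\Sigma'$ arises from $\Sigma$ by sewing two intervals or two circles,
there are maps $\Bl(\Sigma;X,GX,\dots)\to\Bl(\Sigma';\dots)$. They are dinatural in $X$,
natural in the other labels and symmetric in the two sewn boundaries. They commute with
each other and with diffeomorphisms.
\item[(M3)] The blocks of a disc are $\Hom_\C(X_1\otimes\dots\otimes X_n,K)$. Rotations
act by the pivotal structure, and sewing two discs is composition. The blocks of a
cylinder are $\Hom_\D(Y_1,GY_2)$. Sewing on a strip or a cylinder amounts to applying
the corresponding morphism.
\item[(M4)] If $\Sigma_1$ and $\Sigma_2$ are sewn along one interval or one circle, the
sewing map identifies $\int^X\Bl(\Sigma_1;X,\dots)\otimes\Bl(\Sigma_2;GX,\dots)$ with
the blocks of the sewn world sheet.
\end{enumerate}
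\end{Definition}

A left exact functor on a finite category is representable. If $X_1$ represents
$\Bl(\Sigma_1;-,\dots)$, then by (M4) and the Yoneda lemma, sewing with the universal
vector is an isomorphism
\begin{equation}\label{eq:yoneda}
\Bl(\Sigma_2;GX_1,\dots)\xrightarrow{\ \cong\ }\Bl(\Sigma_1\cup\Sigma_2;\dots)\,.
\end{equation}
In particular, intervals labeled by $1$ can be erased. The zipper defines adjoint
functors $T\colon\D\to\C$ and $R\colon\C\to\D$ by
\[ \Bl(\Zip;Y,GX)=\Hom_\C(TY,X)=\Hom_\D(Y,RX)\,. \]

\begin{Example}\label{ex:voa}
Let $W$ be an $\mathbb N$-graded $C_2$-cofinite vertex operator algebra with
one-dimensional $W_0$. Its grading-restricted generalized modules form a finite ribbon
GV-category $\C$, with $GM=M'$ the contragredient and $K=W'$ \cite{Hu,ALSW}. Gui and
Zhang \cite{GZ} prove the following, without assuming rigidity, simplicity or
self-duality.
\begin{itemize}
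\item Conformal blocks with insertions in $W^{\otimes n}$-modules form vector bundles of
finite rank, with a projectively flat connection induced by the Virasoro algebra.
\item Sewing of conformal blocks converges and is compatible with this connection.
\item If two surfaces are sewn along $r$ pairs of points, sewing identifies the blocks
of the result with the coend over the category of $W^{\otimes r}$-modules.
\end{itemize}
Let $\D=\C\boxtimes\overline\C$ be the category of $W\otimes W$-modules. On the double
of a world sheet $\Sigma$ an interval gives one insertion and a circle gives two. Let
$\Bl(\Sigma)$ be the space of flat sections, over the Teichm\"uller space of $\Sigma$,
of the blocks of the double. The projective anomaly cancels on doubles, compatibly with
sewing \cite{FFRS1}; for $c=0$ it is absent. In the topological language of
\cite[Ch.\,6]{BK} the three results above are (M1), (M2) and (M4). Property (M3) is the
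description of the tensor product by intertwining operators.

Here $T(X_1\boxtimes X_2)=X_1\otimes X_2$. This functor is monoidal, and moving a bulk
insertion across a strip gives the half-braiding
$\sigma_{Y,X}\colon TY\otimes X\to X\otimes TY$ built from the braiding and its inverse.
\end{Example}

\section{Correlators}\label{sec:cor}

In this section we fix an open-closed modular functor.

\subsection{Boundary data and the bulk object}

Fix a finite set of \emph{colours} and an object $N_{ab}\in\C$ for each ordered pair of
colours. Put $A_{ab}:=GN_{ba}$. A world sheet is \emph{decorated} if each component of
its free boundary has a colour and each interval, lying between colours $a$ and $b$, is
labeled by $N_{ab}$ or by $A_{ab}$. We speak of $N$-intervals and $A$-intervals. An
$N$-interval is always sewn to an $A$-interval, with matching colours.

\begin{Definition}\label{def:datum}
A \emph{boundary datum} assigns a vector $t_D\in\Bl(D)$ to each decorated disc $D$ that
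has at least one $N$-interval, subject to the following conditions.
\begin{enumerate}
\item[(D1)] The vectors $t_D$ are invariant under diffeomorphisms.
\item[(D2)] Sewing two such discs to a disc $D$ maps $t_{D_1}\otimes t_{D_2}$ to $t_D$.
\item[(D3)] The vector of the strip labeled by $N_{ab}$ and $A_{ba}$ is the evaluation.
\item[(D4)] Consider a decorated annulus without circles and without $N$-intervals.
Cutting it along an arc gives a disc with two new intervals, either of which may be
labeled by $N$. For some such arc, the two vectors obtained by sewing agree.
\end{enumerate}
\end{Definition}

The strip with two $N$-intervals defines morphisms $\iota_{ab}\colon N_{ab}\to A_{ab}$,
and $G\iota_{ba}=\iota_{ab}$ by (D1). By (D2), changing a label of $D$ from $A$ to $N$
amounts to precomposing $t_D$ with $\iota$. Hence, by dinaturality, (D4) is automatic if
$\iota_{ab}$ is invertible for the colours $a,b$ at the ends of the arc. We call a colour
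$a$ \emph{regular} if $\iota_{ab}$ is invertible for all $b$.

\begin{Example}\label{ex:frob}
A symmetric Frobenius algebra $A$ gives a boundary datum with one regular colour. Take
$N=A\cong GA$, and let $t_D$ be the iterated product followed by $\lambda$. Here $t_D$
is defined for every disc.
\end{Example}

A \emph{tether} for a circle of $\Sigma$ is an embedded arc $\gamma$ from the base point
of the circle to the free boundary. A neighbourhood of the circle and of $\gamma$ is a
zipper, identified with $\Zip$ so that $\gamma$ becomes a fixed standard tether. Thus
$\Sigma=\Sigma_\gamma\cup\Zip$. If $\gamma$ ends on the colour $a$, we label the new
interval of $\Sigma_\gamma$ by $N_{aa}$ and that of the zipper by $A_{aa}$.

\begin{Definition}
Let $Y\in\D$. A family of vectors $\beta_a\in\Bl(\Zip;Y,A_{aa})=\Hom(Y,RN_{aa})$ is
\emph{central} if, for all colours $a,b$, the vector in $\Bl(\Zip_2;Y,A_{ab},A_{ba})$
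obtained by sewing $\beta$ to the vector of the disc $(\Zip_2)_\gamma$ is independent of
the tether $\gamma$.
\end{Definition}

Put $\widetilde H=\bigoplus_aRN_{aa}$, and let $R_{ab}$ represent
$\Bl(\Zip_2;-,A_{ab},A_{ba})$. Each tether defines a morphism
$r_\gamma\colon\widetilde H\to R_{ab}$. Central families are represented by the
\emph{bulk object}
\begin{equation}\label{eq:H}
H:=\bigcap_{a,b}\ \bigcap_{\gamma,\gamma'}\ker(r_\gamma-r_{\gamma'})\ \subseteq\ \widetilde H\,.
\end{equation}
Finitely many of these kernels suffice, as $\widetilde H$ has finite length. From now
on $\beta$ denotes the universal central family. In Example \ref{ex:frob}, $H$ is the
full centre of $A$, and $\beta$ is the bulk-boundary map; compare \eqref{eq:central}
below.

\subsection{Solving the sewing constraints}

We declare each circle to be \emph{incoming}, with label $H$, or \emph{outgoing}, with
label $GH$. A decorated world sheet is \emph{allowed} if none of its components is
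\begin{enumerate}
\item[(i)] a surface with neither free boundary nor outgoing circle,
\item[(ii)] a disc without $N$-interval, or
\item[(iii)] the outgoing cap.
\end{enumerate}
Vectors $\Cor(\Sigma)\in\Bl(\Sigma)$, given on some class of world sheets, form a
\emph{consistent system} if they are invariant under diffeomorphisms, multiplicative
under disjoint union, and preserved by every sewing that stays in the class.

\begin{Theorem}\label{thm:cor}
For every boundary datum there is a unique consistent system on the allowed world sheets
such that $\Cor(D)=t_D$ for discs and $\Cor(\Zip)=\beta_a$ for the zipper with incoming
circle and label $A_{aa}$.
\end{Theorem}

We construct the system in three steps. Each step is forced, which gives uniqueness.

\begin{Lemma}\label{lem:open}
Theorem \ref{thm:cor} holds for allowed world sheets without circles.
\end{Lemma}

\begin{proof}
Let $\Sigma$ be connected. A \emph{cut system} is a finite set of disjoint arcs, ending
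on the free boundary, that cuts $\Sigma$ into discs. Its dual graph has a vertex for each
disc and an edge for each arc. An orientation of the graph decorates the discs: the head
of each edge receives the label $N$ and the tail the label $A$. The \emph{degree} of a
vertex is the total number of $N$-intervals of its disc. An orientation is \emph{good} if
all degrees are positive. Since $\Sigma$ is allowed, it has an $N$-interval or the graph
has a cycle. Orienting away from the former, or around and then away from the latter,
gives a good orientation. A good orientation defines a vector in $\Bl(\Sigma)$ by sewing
the vectors $t_D$.

(a) \emph{Reversing an edge whose head has degree at least two does not change the
vector.} Label both ends of the edge by $A$. Every disc still has an $N$-interval, so the
product $\varphi$ of the disc vectors is defined. The two orientations arise by sewing
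$\varphi\circ(\iota\otimes\id)$ and $\varphi\circ(\id\otimes\iota)$, and these give the
same result by dinaturality.

(b) \emph{Unless $\Sigma$ is an annulus as in} (D4)\emph{, any two good orientations
$o,o'$ give the same vector.} We use induction on the set $\Delta$ of edges on which they
differ, and take directions and degrees with respect to $o$. If an edge of $\Delta$ has a
head of degree at least two, reverse it. Otherwise the head of each edge of $\Delta$ has
degree one. Since $o'$ is good, some edge of $\Delta$ leaves this head. So $\Delta$
contains an oriented cycle whose vertices all have degree one.

Suppose that an oriented path leads from this cycle to a vertex of degree at least two,
and take a shortest such path. Reverse its edges one at a time, starting at the far end.
The initial vertex of the path now has degree two, so we can reverse the edges of the
cycle one at a time, going backwards from that vertex. Then restore the path. Each
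reversal is of type (a), and the net effect is to remove the cycle from $\Delta$.

If there is no such path, then all vertices reachable from the cycle have degree one, and
each receives its $N$-label from a reachable vertex. No edge enters or leaves this set of
vertices, so it is the whole graph. Hence the graph has as many edges as vertices and
$\Sigma$ has no $N$-interval. Thus $\Sigma$ is an annulus as in (D4), and there are
exactly two good orientations.

(c) \emph{The vector does not depend on the cut system.} Any two cut systems are related
by isotopies and by inserting and deleting arcs; this is the connectedness of ideal
triangulations under flips \cite{Ha}. An arc that can be deleted separates two different
discs. Deleting it preserves goodness and, by (D2), the vector. For the exceptional
annuli it preserves the pair of vectors, and these coincide by (D4).

The vector $\Cor(\Sigma)$ so obtained involves no choices, so it is invariant under
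diffeomorphisms. If two intervals of a world sheet are sewn, a cut system with a good
orientation extends by the seam to one of the sewn world sheet. This proves
compatibility with sewing.
\end{proof}

\begin{Lemma}\label{lem:in}
The system extends to allowed world sheets with incoming circles, consistently with
diffeomorphisms and with sewing of intervals.
\end{Lemma}

\begin{proof}
We use induction on the number of circles. Every component has a free boundary, so each
circle $c$ has a tether $\gamma$. The world sheet $\Sigma_\gamma$ is allowed and has
fewer circles. Let $v_\gamma\in\Bl(\Sigma)$ be obtained by sewing $\beta$ to
$\Cor(\Sigma_\gamma)$.

Suppose that two tethers $\gamma,\gamma'$ for $c$ meet only at the base point. A
neighbourhood of $c\cup\gamma\cup\gamma'$ is a copy of $\Zip_2$, cut off by two arcs.
Label the new intervals by $A$ on $\Zip_2$ and by $N$ on the complement $\Sigma_0$, which
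is then allowed. By induction, $\Cor(\Sigma_\gamma)$ is obtained by sewing
$\Cor(\Sigma_0)$ to the vector of the disc $(\Zip_2)_\gamma$, and likewise for $\gamma'$.
Centrality of $\beta$ gives $v_\gamma=v_{\gamma'}$.

Now let $\gamma,\gamma'$ be in general position, and let $z$ be their last crossing along
$\gamma'$. Follow $\gamma$ up to $z$ and continue along $\gamma'$. After a small push this
is a tether that meets $\gamma$ only at the base point and has fewer crossings with
$\gamma'$. By induction on the number of crossings, $v_\gamma$ is independent of $\gamma$.

Two different circles have disjoint tethers, and sewings commute. So $v_\gamma$ is also
independent of $c$, and we call it $\Cor(\Sigma)$. It is invariant under diffeomorphisms.
Compatibility with sewing of intervals follows by induction, using a tether chosen before
sewing. By (D3), $\Cor(\Zip)=\beta_a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cor}]
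Let $\Sigma$ be allowed. Choose a colour $a$ for each outgoing circle and sew to this
circle a zipper with label $A_{aa}$. The result $\Sigma^\natural$ is allowed and has no
outgoing circle. By \eqref{eq:yoneda}, sewing gives an isomorphism
\[
\Bl(\Sigma;G\widetilde H,\dots,G\widetilde H)\ \cong\
\bigoplus_{\text{colourings}}\Bl(\Sigma^\natural)\,.
\]
Let $v$ be the vector with components $\Cor(\Sigma^\natural)$. In each slot the functor
$Y\mapsto\Bl(\Sigma;\dots,GY,\dots)$ is covariant and left exact. So by \eqref{eq:H}, $v$
lies in the subspace $\Bl(\Sigma;GH,\dots,GH)$ provided that, in each slot, $r_\gamma v$
is independent of $\gamma$.

By \eqref{eq:yoneda} again, $r_\gamma v$ is a block on the world sheet in which $\Zip_2$
has been sewn to the circle in question. It is obtained by sewing a disc vector to
$\Cor(\Sigma^\natural)$. By Lemma \ref{lem:in} it therefore equals the correlator of that
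world sheet, whatever $\gamma$ is. We can thus set $\Cor(\Sigma):=v$.

Sewing $\beta$ to outgoing circles, with all choices of colours, is injective. It commutes
with diffeomorphisms and with all other sewings. Hence Lemma \ref{lem:in} implies that
$\Cor$ is invariant, that it is compatible with sewing of intervals, and that it is
compatible with sewing a zipper at either of its ends.

It remains to sew an outgoing circle $b$ to an incoming circle $c$, with allowed result
$\Sigma'$. By injectivity we may assume that $b$ is the only outgoing circle. The
component of $\Sigma$ containing $c$ then has a free boundary. Otherwise it would have to
contain $b$, and $\Sigma'$ would have a component of type (i). Choose a tether $\gamma$
for $c$. Then $\Cor(\Sigma)$ arises from $\Cor(\Sigma_\gamma)\otimes\beta$ by sewing a
pair of intervals. We interchange the order of the two sewings. Sewing $b$ to the circle
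of the zipper gives $\Cor((\Sigma_\gamma)^\natural)$, and sewing the two intervals
afterwards gives $\Cor(\Sigma')$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Apply Theorem \ref{thm:cor} to Example \ref{ex:frob}. There every disc has a vector and
$N\cong A$, so no orientations are needed in Lemma \ref{lem:open}. The exclusions (ii) and
(iii) served only to guarantee good orientations. They can therefore be dropped, with the
same proof.
\end{proof}

\subsection{Closed surfaces}

The cylinder with two outgoing circles has a correlator
\[ \kappa\in\Hom_\D(GH,H)\,, \]
and $G\kappa=\kappa$ by invariance. Sewing this cylinder to an incoming circle shows that
turning the circle into an outgoing one amounts to precomposing with $\kappa$.

\begin{Proposition}\label{prop:closed}
Assume that $\kappa$ is invertible. Identify $GH$ with $H$ and, for regular colours,
$A_{ab}$ with $N_{ab}$. Then Theorem \ref{thm:cor} yields a consistent system on all
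world sheets with regular colours that have no cap, closed sphere or closed torus as a
component. Closed tori can be included if the block obtained by sewing the two ends of
the identity cylinder of $H$ is invariant under $\mathrm{SL}(2,\mathbb Z)$.
\end{Proposition}

\begin{proof}
For a connected world sheet with non-empty boundary, declare all circles outgoing and
label all intervals by $N$. Any other allowed choice gives the same vector under our
identifications. The disc without intervals is not covered by this rule. It can be sewn
in only one way, from two discs with one interval, and this defines its correlator.

Consider a sewing of two circles such that the component containing the seam has
non-empty boundary. One of the two circles lies on a component that has boundary apart
from these two circles. Declare that circle incoming and all others outgoing. Both world
sheets are then allowed, and Theorem \ref{thm:cor} applies. Intervals are treated in the
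same way: if one of the two lies on a disc without further intervals, give it the label
$N$.

For a closed surface of genus at least two, cut along an essential simple closed curve
and sew the correlator of the result. Two disjoint non-isotopic curves give the same
vector, as one sees by cutting along both. Since the curve complex is connected, the
vector is independent of the curve, and hence invariant. For the torus, independence of
the curve is the stated assumption.
\end{proof}

The hypothesis on $\kappa$ can fail. For $\C=\D=\mathrm{vect}$ and
$A=\mathbb C[y]/(y^2)$ one has $H=A$, and $\kappa$ has rank one.

\section{The triplet models}\label{sec:trip}

Let $W=\mathcal W_{p,q}$ with $p,q\ge2$ coprime, and take the modular functor of Example
\ref{ex:voa}. We write $\e(z)=\exp(2\pi\mathrm iz)$ and
$\theta_m(\tau)=\sum_{n\equiv m\bmod 2pq}\e(\tau n^2/4pq)$.

\subsection{The module category}\label{sec:facts}

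We use the following known facts. For (F1) and (F2) see \cite{FGST,AM,TW}.
\begin{enumerate}
\item[(F1)] $W$ is $\mathbb N$-graded and $C_2$-cofinite, and $W_0$ is one-dimensional.
It is a conformal subalgebra of the lattice vertex operator algebra $V$ of
$\sqrt{2pq}\,\mathbb Z$, with shifted conformal vector. The simple $V$-modules $V_m$,
$m\in\mathbb Z/2pq$, have characters $\theta_m/\eta$. The algebra $W$ is the kernel of
a $W$-linear map, formed by the two screening operators, from $V$ to a direct sum of two
$V$-modules.
\item[(F2)] $W$ has a simple ideal $I$ such that $W/I$ is the $(p,q)$ minimal model. The
simple $W$-modules are the \emph{minimal} ones $L_a$, with $a=|qr-ps|$ for $0<r<p$ and
$0<s<q$, and $2pq$ further ones. They are determined by their characters, and are thus
self-contragredient. The coefficient of $\e(\tau a^2/4pq)$ in $\eta\chi_S$ is $1$ for
$S=L_a$ and $0$ for every other simple module $S$. The vacuum character is given by
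\begin{equation}\label{eq:chi}
\eta\,\chi_W=\sum_{l\in\mathbb Z}(l^2-1)\Big[\,
\e\Big(\tau\,\frac{(2pql+p+q)^2}{4pq}\Big)-\e\Big(\tau\,\frac{(2pql+p-q)^2}{4pq}\Big)\Big].
\end{equation}
\item[(F3)] Let $P_S$ be the projective cover of a simple module $S$. If $S$ is not
minimal, then $[P_S]=\sum_m[V_m:S]\,[V_m]$ in the Grothendieck group. The only minimal
composition factor of $P_{L_a}$ is $L_a$, and it occurs at most three times.
\end{enumerate}
The statements (F3) are read off from Nakano's description of the projective covers
\cite{Na}; for $(p,q)=(2,3)$ compare \cite{GRW2}.

Let $\Z\subset\C$ be the category of $W/I$-modules. It is semisimple and stable under
$G$. Put $e=I\otimes I$ and $j=e\otimes-$, and let $\U\subset\C$ be the full subcategory
of those $M$ for which the natural map $jM\to M$ is invertible. Call $M$ \emph{closed}
if $\Hom(X,M)\to\Hom(jX,M)$ is bijective for all $X$. A closed object has no non-zero
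subobject in $\Z$, by part (i) of the next lemma. Since
$\Hom(jX,M)=\Hom(X,G(jGM))$, an object $M$ is closed if and only if $GM\in\U$.

The first part of the lemma is the formalism of almost modules \cite{GaRa}; compare the
Hecke subcategories of \cite{BD}. For $\mathcal W_{2,3}$ the isomorphism in part (ii)
appears in \cite{GRW1}.

\begin{Lemma}\label{lem:U}
\begin{enumerate}
\item[(i)] $\U$ is a tensor ideal and a monoidal category with unit $e$. The functor $j$
is monoidal and induces an equivalence $\C/\Z\simeq\U$.
\item[(ii)] $K\cong e$.
\item[(iii)] $\U$ is a rigid pivotal tensor category, with duals $X^*=jGX$.
\item[(iv)] $M$ is a Serre fixed point of $\C$ if and only if $M\in\U$ and $M\otimes X$
is closed for all $X$. This holds for all $V_m$, and for $P_S$ if $S$ is not minimal.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) As $V$ is simple, $Y(u,z)v\ne0$ for non-zero $u,v\in V$. Hence $I\cdot I=I$, so that
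$e\to I$ is surjective and $\Z$ is a Serre subcategory. The two maps $I\otimes I\to I$
given by including one factor in $1=W$ coincide, because they agree after composition
with $I\subset W$. Consequently all such maps $I^{\otimes(n+1)}\to I^{\otimes n}$
coincide. It follows that $I\otimes M=0$ for $M\in\Z$, and that for every $M$ the kernel
and the cokernel of $jM\to M$ lie in $\Z$.

By right exactness, $I\otimes-$ inverts epimorphisms with kernel in $\Z$. In particular
$I\otimes e\cong e$. If $f\colon M_1\to M_2$ is a monomorphism with cokernel in $\Z$, the
action $I\otimes M_2\to M_2$ factors through $M_1$. Applying $j$ to this factorization
gives an inverse of $jf$. So $j$ inverts all morphisms with kernel and cokernel in $\Z$,
and (i) follows.

(ii) $V$ is an algebra in $\C$ \cite{HKL}, and $I\cdot V=V$ by simplicity. So a module
over this algebra that lies in $\Z$ is zero. For any module $M$ over $V$ in $\C$, the
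kernel and cokernel of $jM\to M$ are such modules, and thus $M\in\U$. The same applies to
$GM$, so $M$ is also closed. By (F1), $K=GW$ is the cokernel of a morphism between objects
of $\U$. Hence $K\in\U$, and $K\cong jGW\cong jGI\cong jI\cong e$.

(iii) For $X,Y\in\U$ we have $\Hom(X\otimes Y,K)=\Hom(X,jGY)$. So $\U$ is a finite braided
GV-category whose dualizing object is its unit. It inherits the twist of $\C$, and its
unit $jI$ is simple. McRae's theorem \cite[Cor.\,1.2]{McR} states that a locally finite
abelian pivotal braided category with these properties and with finitely many simple
objects is rigid.

(iv) Let $M$ be a Serre fixed point, with rigid dual $M^\vee$. Then $M\in\U$, and so is
the summand $M^\vee$ of $M^\vee\otimes M\otimes M^\vee$. Therefore
$\Hom(Y,M\otimes X)=\Hom(M^\vee\otimes Y,X)$ is unchanged when $Y$ is replaced by $jY$.
Conversely, if $M\in\U$ and $M\otimes M^*$ is closed, the coevaluation
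$K\to M\otimes M^*$ of $\U$ extends to $1$. The snake identities can be checked after
applying $j$, so $M$ is rigid in $\C$.

The condition holds for summands of modules over $V$, by the proof of (ii). If $S$ is not
minimal, then $P_S$ is the projective cover of $jS$ in $\U$, because
$\Hom_\C(P,-)=\Hom_\U(P,j-)$ for $P\in\U$. Projective objects of a finite tensor category
are injective, so $P_S$ is a summand of $V\otimes P_S$.
\end{proof}

\subsection{The boundary datum and its bulk object}

Choose finitely many Serre fixed points $M_a$ as colours, and add one auxiliary colour
$*$ with $M_*=K$. Put
\[ N_{ab}=M_a\otimes M_b^*\ \in\U\,. \]
Then $N_{**}=K$ and $A_{**}=1$, and in all cases $jA_{ab}=N_{ba}^*=N_{ab}$. For
$(a,b)\ne(*,*)$, one of $N_{ab}$ and $N_{ab}^*$ is closed by Lemma \ref{lem:U}(iv). If an
object of $\U$ is closed, then its image under $G$ is its dual in $\U$ and is again
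closed. So $N_{ab}$ is closed and $A_{ab}=N_{ab}$.

If a disc has an $N$-interval, the tensor product of its labels lies in $\U$. Its blocks
are then those computed in $\U$ from the objects $N_{ab}$. Define $t_D$ by contracting
neighbouring factors $M_b^*$ and $M_b$, cyclically, with the evaluations of $\U$.

\begin{Proposition}\label{prop:datum}
This is a boundary datum, and all colours other than $*$ are regular. The component
$\beta_*\colon H\to RK$ is an isomorphism.
\end{Proposition}

\begin{proof}
Conditions (D1)--(D3) are identities of the graphical calculus of the rigid pivotal
category $\U$. The morphism $\iota_{ab}$ is the natural map $jA_{ab}\to A_{ab}$, which is
invertible unless $a=b=*$. So (D4) has to be checked only for annuli that are coloured
entirely by $*$. Their intervals carry the label $1$ and can be erased. The two vectors in
(D4) are then the traces over $W$ and over $W'$, as blocks on the torus. They agree because
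$W$ and $W'$ have the same composition factors.

The tethers in $\Zip_2$ form a family $\gamma_n$, $n\in\mathbb Z$, ending alternately on
the two free segments. A half turn of the outer boundary shifts $n$ by one and exchanges
the two colours. Hence a family $\beta_a\colon TY\to N_{aa}$ is central if and only if
$\gamma_0$ and $\gamma_1$ give the same vector for all ordered pairs $(a,b)$. This reads
\begin{equation}\label{eq:central}
\mu\circ(\beta_a\otimes\id)=\mu\circ(\id\otimes\beta_b)\circ\sigma_{Y,A_{ab}}
\colon\quad TY\otimes A_{ab}\longrightarrow N_{ab}\,,
\end{equation}
with $\mu$ the products given by discs with three intervals.

For $a=b=*$ this condition is empty. In the other cases $N_{ab}$ is closed, so we may
apply $j$ and work in $\U$. For $a\ne*$ and $b=*$, the condition says that the morphism
$jTY\otimes M_a\to M_a$ adjoint to $\beta_a$ equals
$(\id\otimes j\beta_*)\circ\sigma_{Y,M_a}$. This determines $\beta_a$ from an arbitrary
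$\beta_*$. With this choice, both sides of \eqref{eq:central} are equal to
\[ (\id_{M_a}\otimes j\beta_*\otimes\id_{M_b^*})\circ(\sigma_{Y,M_a}\otimes\id_{M_b^*})\,, \]
because $\sigma$ is natural and multiplicative. So central families correspond to
morphisms $TY\to K$.
\end{proof}

Thus $\Hom(X_1\boxtimes X_2,H)=\Hom(X_1,X_2')$, that is, $H=\int^MM\boxtimes M'$. In
particular $H$ does not depend on the chosen colours. By the uniqueness in Theorem
\ref{thm:cor}, the correlators for different finite sets of colours are compatible.

\subsection{Non-degeneracy of the bulk two-point function}\label{sec:nondeg}

Put $E=GH=\int_MM\boxtimes M'$. We use its description by Gui and Zhang \cite{GZ4}. The
end $E$ is an associative algebra with local units. Its module category is $\C$, and its
subobjects in $\D$ are its two-sided ideals. Morphisms $\kappa\colon E\to H$ correspond to
symmetric linear functionals $t$ on $E$, by $\kappa(u)(v)=t(uv)$. The torus block obtained
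by sewing vacuum zippers to both ends of $\kappa$ is the pseudo-trace of $t$, in the sense
of \cite{Mi}.

To write it down, let $x$ be the nilpotent part of $L_0$, which commutes with $E$. For
each simple module $S$ choose an idempotent $\eps_S\in E$ with $E\eps_S\cong P_S$. The
projection to a generalized weight space is a sum of idempotents equivalent to the
$\eps_S$, with the weight multiplicities of $S$. So the pseudo-trace takes on the vacuum
vector the value
\begin{equation}\label{eq:pseudo}
Z_t(\tau)=\sum_S\sum_{n\ge0}\frac{(2\pi\mathrm i\tau)^n}{n!}\,t(x^n\eps_S)\,\chi_S(\tau)\,.
\end{equation}
From now on $t$ is the functional of the correlator $\kappa$.

\begin{Lemma}\label{lem:tau}
For every minimal module $L=L_a$ we have $t(x^2\eps_L)\ne0$ and
$\eps_LE\eps_L\cong\mathbb C[x]/(x^3)$.
\end{Lemma}

\begin{proof}
By the construction of outgoing circles, sewing vacuum zippers to $\kappa$ gives the
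correlator of the annulus coloured by $*$. This is the trace over $W$ in the open channel.
Hence $Z_t(\tau)$ is a non-zero constant multiple of $\chi_W(-1/\tau)$.

Put $k=pq$. For a quadratic polynomial $f$ with leading coefficient $f_2$, Poisson
summation gives
\[
\sum_{n\equiv m\bmod 2k}\!\!f(n)\,\e\Big(\frac{-n^2}{4k\tau}\Big)
=\Big(\frac{-\mathrm i\tau}{2k}\Big)^{1/2}\sum_{n\in\mathbb Z}
\big(f_2\,n^2\tau^2+\cdots\big)\,\e\Big(\frac{mn}{2k}\Big)\,\e\Big(\frac{\tau n^2}{4k}\Big),
\]
where the dots are of degree at most one in $\tau$. In \eqref{eq:chi} we have
$f_2=1/4k^2$ and $m=p\pm q$. Moreover $\eta(-1/\tau)=(-\mathrm i\tau)^{1/2}\eta(\tau)$.
So the coefficient of $\tau^2\,\e(\tau a^2/4k)$ in $\eta(\tau)\chi_W(-1/\tau)$ is
\[ -\frac{a^2}{k^2\sqrt{2k}}\;\sin\frac{\pi a}p\;\sin\frac{\pi a}q\,. \]
It is non-zero, because $a=|qr-ps|$ is divisible by neither $p$ nor $q$. By (F2), the same
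coefficient of $\eta Z_t$ is $\frac12(2\pi\mathrm i)^2\,t(x^2\eps_L)$. This proves the
first claim.

In particular $\eps_L$, $x\eps_L$ and $x^2\eps_L$ are linearly independent, as $x$ is
nilpotent. By (F3), $\dim\eps_LE\eps_L=[P_L:L]\le3$. This gives the second claim.
\end{proof}

Let $j_2=(K\boxtimes K)\otimes-$. This is the exact quotient functor from $\D$ to the
finite tensor category $\D_0=\U\boxtimes\overline\U$. It kills the simple objects
$S_1\boxtimes S_2$ in which at least one factor is minimal.

\begin{Lemma}\label{lem:generic}
The morphism $j_2\kappa$ is invertible.
\end{Lemma}

\begin{proof}
The pair of pants with two incoming circles gives a product $m\colon H\otimes H\to H$.
Sewing a vacuum zipper to its outgoing circle shows that $\beta_*\circ Tm$ is
$\beta_*\otimes\beta_*$ followed by $K\otimes K\cong K$. For $Y\in\D_0$ we have
$\Hom(Y,j_2H)=\Hom_\U(TY,K)$. Hence $j_2H$ is, as an algebra, the internal End of the unit
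of $\U$, where $\U$ is regarded as a $\D_0$-module category by means of $T$. This module
category is exact and indecomposable. By \cite[Thm.\,7.10.1]{EGNO} it is equivalent to the
category of $j_2H$-modules, and the regular module corresponds to the simple unit of $\U$.
So $j_2H$ has no ideals other than $0$ and itself.

The pair of pants with one incoming and two outgoing circles has a correlator
$H\otimes GH\to H$. Turning either outgoing circle into an incoming one shows that this
morphism equals $m\circ(\id\otimes\kappa)$, and also that it factors through $\kappa$. The
same holds with the two inputs of $m$ exchanged. So the image of $\kappa$ is an ideal, and
$j_2\kappa$ is zero or surjective.

Suppose that it is zero. Then $t$ vanishes on $\eps_SE\eps_S$ for all non-minimal $S$.
Being symmetric, it vanishes on the ideal generated by these idempotents. The quotient of
$E$ by this ideal has module category $\Z$, on which $x$ acts as zero. So $x^2\eps_L$ lies
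in the ideal, in contradiction with Lemma \ref{lem:tau}. Thus $j_2\kappa$ is surjective.
Its source and target have the same length, so it is invertible.
\end{proof}

\begin{Theorem}\label{thm:nondeg}
The bulk two-point function $\kappa\colon GH\to H$ is an isomorphism.
\end{Theorem}

\begin{proof}
Since $E$ and $H=GE$ have the same length, it suffices to show that the ideal
$\mathfrak n=\ker\kappa$ is zero. Suppose that it contains a simple subobject
$S_1\boxtimes S_2$. Then $S_1$ embeds in $E\eps_{S_2}\cong P_{S_2}$. As $E$ is symmetric
under the exchange of its two factors, $S_2$ embeds in $P_{S_1}$.

By Lemma \ref{lem:generic} at least one of $S_1,S_2$ is minimal. The projective cover of a
non-minimal simple module is closed, by Lemma \ref{lem:U}(iv), so it has no minimal
submodule. Hence both are minimal, and by (F3) they are the same module $L$. Then
$\eps_L\mathfrak n\,\eps_L$ is a non-zero ideal of $\eps_LE\eps_L=\mathbb C[x]/(x^3)$, so
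it contains $x^2\eps_L$. But $t$ vanishes on $\mathfrak n$, which contradicts Lemma
\ref{lem:tau}.
\end{proof}

\subsection{The torus and the main theorem}

\begin{Proposition}\label{prop:torus}
In the Grothendieck group of $\D$ we have
\[ [H]=\sum_{m\in\mathbb Z/2pq}[V_m]\boxtimes[V_m]+\sum_a\,[L_a]\boxtimes[L_a]\,. \]
The trace over $H$ is an $\mathrm{SL}(2,\mathbb Z)$-invariant block on the torus.
\end{Proposition}

\begin{proof}
The multiplicity of $S_1\boxtimes S_2$ in $H$ is $[P_{S_2}:S_1]$. It is symmetric in
$S_1$ and $S_2$, because the simple modules are self-contragredient. If one of them is not
minimal, it equals $\sum_m[V_m:S_1]\,[V_m:S_2]$ by (F3).

For $L_a\boxtimes L_{a'}$ the multiplicity is $3\delta_{a,a'}$, by (F3) and Lemma
\ref{lem:tau}. By (F2), $[V_m:L_a]$ is the coefficient of $\e(\tau a^2/4pq)$ in
$\theta_m$. It is $1$ for the two classes $m\equiv\pm a$ and $0$ otherwise. As $0<a<pq$,
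the first sum contributes $2\delta_{a,a'}$. This proves the formula.

The trace over $H$ depends only on $[H]$. It is therefore the sum of the diagonal torus
blocks of the rational vertex operator algebras $V$ and $W/I$, with insertions restricted
to $W\otimes W$. Charge conjugation makes no difference, since $V_m$ and its
contragredient have the same composition factors. Both summands are invariant, by the
modular invariance of trace functions \cite{Zhu} and the unitarity of the symmetric $S$-
and $T$-matrices of the lattice and of the minimal model.
\end{proof}

\begin{proof}[Proof of Theorem B]
Apply Theorem \ref{thm:cor} to the datum of Proposition \ref{prop:datum}, whose bulk
object is $H$. By Theorem \ref{thm:nondeg} and Proposition \ref{prop:torus}, the
hypotheses of Proposition \ref{prop:closed} are satisfied, including the one for the
torus. The regular colours are the chosen Serre fixed points, and their boundary fields
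are $M_a\otimes M_b^*=M_a\otimes M_b'$. The resulting systems are compatible as the finite
set of colours grows, so together they cover all Serre fixed points. Formula \eqref{eq:Z}
is the character of $[H]$.
\end{proof}

\begin{Remark}\label{rem:unit}
The product on $H$ has no unit. Indeed, $\Hom(1\boxtimes1,H)=\Hom(W,W')$ is spanned by
the composite $W\to W/I\to W'$. The corresponding field multiplies $H$ to zero, because
$(W/I)\otimes K=0$. A correlator for the cap that is compatible with sewing would be a
unit, so the class of world sheets in Theorem B cannot be enlarged by the cap.
\end{Remark}

\begin{Remark}
The rigid category $\U$ enters the proof, but the correlators of Theorem B are blocks of
the non-rigid category $\C$. Sewing sums over all states of $H$, including the minimal
composition factors that vanish in $\U$. These give the second term in \eqref{eq:Z}, and
by Lemma \ref{lem:tau} they occur in Jordan blocks of $L_0$ of rank three.
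\end{Remark}

\end{document}
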